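\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.} }
\newcommand{\done}{$\dashv$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A Direct Proof that Maps of Level $\geq\omega$\\[4pt] Are Co-elementary}\\[14pt]
Claude. Autonomous unpublished manuscript\\[14pt]
\end{center}

\begin{quote}\small
{\sc Abstract.}
Bankston arranged the continuous surjections between compacta in an
ordinal-indexed hierarchy, and proved that every map of level $\geq\omega$
is co-elementary. We give a short proof from the definitions. It uses no
lattices, Banach algebras or first-order formulas, and it does not assume
any form of the Keisler--Shelah ultrapower theorem. The required homeomorphism
of ultracopowers comes from a single back-and-forth construction, and the
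ultrafilter is chosen after the construction is over. We also deduce
Bankston's theorems on inverse limits, on the collapse of levels, and on
co-existentially closed continua.
\end{quote}

\noindent
{\it A.M.S. Subject Classification\/} (2020): 03C20, 54B20, 54C10, 54D30, 54F15.

\section{Introduction.}\label{1}

This paper concerns the dualized model theory of compacta (i.e., compact
Hausdorff spaces) developed by P.~Bankston \cite{Ban1,Ban2,Ban3}. Our aim
is a simple proof of the main theorem of \cite{Ban3}, the one that
concludes \S2 there. We first recall everything needed to state it.
Compacta are taken to be nonempty, the empty case being trivial. Maps are
continuous, and $C(X,K)$ is the set of maps from $X$ to $K$.

Let $\D$ be an ultrafilter on a discrete set $I$. The {\bf ultracopower} of a
compactum $X$ is the fiber over $\D$ of the natural map
$\beta(X\times I)\to\beta(I)$; that is,
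$$X_\D:=\bigcap_{E\in\D}\cl(X\times E)\subseteq\beta(X\times I).$$
(It is written $XI\backslash\D$ in \cite{Ban3}.) If $K$ is a compactum and
$a\in C(X,K)^I$, then $(x,i)\mapsto a(i)(x)$ extends over
$\beta(X\times I)$, and restricts to a map $a_\D:X_\D\to K$. The constant
family of identity maps gives the {\bf codiagonal map} $p_X:X_\D\to X$, and
the constant family with value $c$ gives $c\circ p_X$. Clearly
$(a,b)_\D=(a_\D,b_\D)$.

A map $f:X\to Y$ is {\bf co-elementary} if there are ultrafilters $\D$,
$\mathcal E$ and a homeomorphism $h:X_\D\to Y_{\mathcal E}$ with
$f\circ p_X=p_Y\circ h$. It has {\bf level} $\geq0$ if it is onto. It has level
$\geq\alpha+1$ if $f\circ h$ is co-elementary for some map $h:Z\to X$ of
level $\geq\alpha$. At limit ordinals one takes intersections. By routine
inductions, these classes shrink as $\alpha$ grows, and each contains the
co-elementary maps (take $h$ to be the identity). The theorem in question
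says that {\it every map of level $\geq\omega$ is co-elementary.}

The proof in \cite{Ban3} starts from a strong form of Shelah's ultrapower
theorem \cite{She}, transferred to compacta through Wallman's lattice
spectrum. It shows that each level is closed under ultracoproducts and under
composition, builds an infinite ladder of ultracopowers, and finishes with the
Tarski--Vaught chain theorem. The shortest other route we know passes to the
$C^*$-algebras $C(X)$ (see \cite{Ban2} and the appendix of \cite{EGV} for the
dictionary). One checks that $C(Y)\to C(X)$ preserves the formulas of
continuous logic, and then invokes the ultrapower theorem for metric
structures \cite{HI}. That theorem carries most of the weight. Goldbring and
Keisler \cite[Theorem C.1]{GK}, for example, prove it by a reduction to
Shelah's.

The proof in \S\ref{2} consists of three short lemmas and one recursion,
and this includes the construction of the ultrafilter. Beyond basic set
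theory and the definitions above, it needs only the Tietze--Urysohn theorem and
the compactness of the hyperspace of a compact metric space. Sections \ref{3}
and \ref{4} play no part in it; they recover the other results announced in
the abstract of \cite{Ban3}.

Several of the ideas are borrowed. The profiles of \S\ref{2} are a hyperspace
version of Fra\"{\i}ss\'e's back-and-forth types \cite{Fra} (see \cite{Har}
for the corresponding metric games), and \ref{2.1} is \L o\'s's theorem for
them. The set $I$ in \ref{2.3} comes from the construction of independent
families by Engelking and Kar\l owicz \cite{EK}. It was Shelah's idea
(\cite{She}; see also \cite[\S6.1]{CK}) to answer each move of a
back-and-forth with a fresh independent function, and the diagonal argument in
\ref{2.3} is adapted from his. Golshani and Shelah \cite{GS} use generic
functions on $\omega$ in a similar way, under extra set-theoretic hypotheses.
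Shelah's recursion carries along a growing filter and a shrinking independent
family, and must keep them compatible while deciding subsets of the index set.
We avoid this by fixing one notion of large set in advance, so that nothing
has to be decided during the recursion.

\section{Maps of Level $\geq\omega$.}\label{2}

Fix a metric on the Hilbert cube $Q=[0,1]^\omega$, and give each $Q^n$ the
maximum metric ($Q^0$ is a point). For a compact metric space $K$, let
$H(K)$ be the compact space of nonempty closed subsets of $K$, with the
Hausdorff metric. All Hausdorff metrics are denoted $\rho$. Define compact
metric spaces $P_{0,n}:=H(Q^n)$ and $P_{k+1,n}:=H(P_{k,n+1})$, for
$k,n<\omega$. The {\bf $k$-profile} $\tau_k(a)\in P_{k,n}$ of a map
$a:X\to Q^n$ is given by
$$\tau_0(a):=a[X],\qquad
\tau_{k+1}(a):=\cl\{\tau_k(a,a'):a'\in C(X,Q)\}.$$
For $a:X\to Q^n$ and $b:Y\to Q^n$, the definition of $\rho$ gives the
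{\bf extension property}:
\begin{quote}
If $\rho(\tau_{k+1}(a),\tau_{k+1}(b))<\varepsilon$, then for each
$a'\in C(X,Q)$ there is a $b'\in C(Y,Q)$ with
$\rho(\tau_k(a,a'),\tau_k(b,b'))<\varepsilon$.
\end{quote}
We begin by computing profiles on an ultracopower.

\subsection{Lemma.}\label{2.1}
If $\D$ is an ultrafilter on $I$ and $a\in C(X,Q^n)^I$, then
$\tau_k(a_\D)=\lim_\D\tau_k(a(i))$.

\pf
For nonempty subsets $S_i$ of a compact metric space we have
$$\lim\nolimits_\D\cl S_i
=\bigcap_{E\in\D}\cl\bigcup_{i\in E}S_i
=\cl\{\lim\nolimits_\D s_i: s_i\in S_i\text{ for all }i\},$$
because each of the three sets consists of the points $z$ with
$\lim_\D\dist(z,S_i)=0$.

Now use induction on $k$, for all $n$ at once. Continuous images commute with
downward directed intersections of compacta, so
$a_\D[X_\D]=\bigcap_{E\in\D}\cl\bigcup_{i\in E}a(i)[X]$. This is the case
$k=0$. By Tietze's theorem, every map $X_\D\to Q$ extends over
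$\beta(X\times I)$, and so equals $b_\D$ for some $b\in C(X,Q)^I$. Hence, by the
inductive hypothesis and the display above,
$$\tau_{k+1}(a_\D)
=\cl\{\lim\nolimits_\D\tau_k(a(i),b(i)):b\in C(X,Q)^I\}
=\lim\nolimits_\D\tau_{k+1}(a(i)).\quad\dashv$$

Call $f:X\to Y$ {\bf $k$-faithful} if $\tau_k(c\circ f)=\tau_k(c)$ for all
$n<\omega$ and all $c\in C(Y,Q^n)$.

\subsection{Lemma.}\label{2.2}
Every map of level $\geq k$ is $k$-faithful.

\pf
Homeomorphisms are $k$-faithful for all $k$. So are codiagonal maps, by
\ref{2.1} applied to constant families. Therefore so are co-elementary maps,
since $f\circ p_X=p_Y\circ h$ gives
$\tau_k(c\circ f)=\tau_k(c\circ f\circ p_X)=\tau_k(c\circ p_Y\circ h)=\tau_k(c)$.

We prove the lemma by induction, the case $k=0$ being clear. Let $f$ have level
$\geq k+1$. Then $f\circ h$ is co-elementary for some $k$-faithful $h$, and
$f$ is $k$-faithful because
$\tau_k(c\circ f)=\tau_k(c\circ f\circ h)=\tau_k(c)$. Any $k$-faithful map
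$g$ satisfies $\tau_{k+1}(a)\subseteq\tau_{k+1}(a\circ g)$, since
$\tau_k(a,a')=\tau_k(a\circ g,a'\circ g)$. Applying this to $f$ and to $h$, we get
$$\tau_{k+1}(c)\subseteq\tau_{k+1}(c\circ f)\subseteq
\tau_{k+1}(c\circ f\circ h)=\tau_{k+1}(c).\quad\dashv$$

The extension property lets us meet one requirement at a time. The next lemma,
which is pure set theory, lets us meet many at once.

\subsection{Lemma.}\label{2.3}
Let $\kappa$ be an infinite cardinal. There are a cardinal $\theta>\kappa$, a
set $I$ with $\kappa^{|I|}\leq\theta$, and a family of subsets of $I$, called
{\bf large}, such that:

$(i)$ $I$ is large, $\emptyset$ is not, and supersets of large sets are large.

$(ii)$ Let $0<|M|\leq\kappa$. Given fewer than $\theta$ functions
$s_\gamma:E_\gamma\to M$ with large domains, there is one function $t:I\to M$
that agrees with each $s_\gamma$ on a large set.

\pf
Put $\lambda:=2^{2^\kappa}$, let $J$ be the power set of $\lambda$, and put
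$\theta:=|J|$. Let $I$ be the set of functions $i:J\to\kappa$ such that, for
some $T\subseteq\lambda$ with $|T|\leq\kappa$, the value $i(j)$ depends only on
$j\cap T$. Then $|I|\leq\lambda^\kappa\cdot\kappa^{2^\kappa}=\lambda$, so
$\kappa^{|I|}\leq\theta$.

A {\it condition\/} is a partial function $r$ from $J$ to $\kappa$ with
$|\dom r|\leq\kappa$. It {\it avoids\/} $S\subseteq J$ if
$S\cap\dom r=\emptyset$. Every condition $r$ extends to a member of $I$. Indeed,
let $T$ consist of one point from the symmetric difference of each two distinct
members of $\dom r$. The sets $j\cap T$, for $j\in\dom r$, are then distinct, so
values may be prescribed on them at will.

Call $E\subseteq I$ large if there is a {\it witness\/} $S\subseteq J$, with
$|S|\leq\kappa$, such that every condition avoiding $S$ extends to a member of
$E$. Then $(i)$ holds.

We claim that any function $s:E\to\kappa$ with large domain has a large fiber.
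Suppose not, and let $S$ be a witness for $E$. For $\mu<\kappa$, choose
recursively a condition $r_\mu$ that has no extension in $s^{-1}(\mu)$ and avoids
$S\cup\bigcup_{\nu<\mu}\dom r_\nu$. This is possible because the latter set has
size at most $\kappa$. The union of the $r_\mu$ is a condition avoiding $S$, so
it extends to some $i\in E$. But then $i$ extends $r_{s(i)}$, a contradiction.

To prove $(ii)$ we may assume $M=\kappa$, since values of $t$ outside a given
subset $M\subseteq\kappa$ can be changed afterwards. For each $\gamma$, take a
large fiber $s_\gamma^{-1}(\mu_\gamma)$, with witness $S_\gamma$. There are fewer
than $\theta$ of these witnesses, each of size at most $\kappa<\theta$, so some
$j\in J$ lies in none of them. Define $t(i):=i(j)$. If a condition $r$ avoids
$S_\gamma\cup\{j\}$, then $r\cup\{(j,\mu_\gamma)\}$ extends to some
$i\in s_\gamma^{-1}(\mu_\gamma)$, and $t(i)=\mu_\gamma=s_\gamma(i)$. So $t$ and
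$s_\gamma$ agree on a large set, with witness $S_\gamma\cup\{j\}$.
\done

This brings us to Bankston's theorem.

\subsection{Theorem.}\label{2.4}
A map $f:X\to Y$ between compacta that is $k$-faithful for all $k<\omega$ is
co-elementary. In particular (by \ref{2.2}), every map of level $\geq\omega$ is
co-elementary.

\pf
Put $A:=C(X,Q)$, $B:=C(Y,Q)$ and $\kappa:=|A|+|B|$, and apply \ref{2.3}. We
construct families $a_\xi\in A^I$ and $b_\xi\in B^I$, for $\xi<\theta$, that
exhaust $A^I$ and $B^I$ respectively. For finite $F\subseteq\theta$, let
$a_F(i):X\to Q^{|F|}$ have the components $a_\xi(i)$, $\xi\in F$, in increasing
order of $\xi$. Define $b_F(i)$ likewise. Our one requirement is that
$$E(F,k,\varepsilon):=
\{i\in I:\rho(\tau_k(a_F(i)),\tau_k(b_F(i)))<\varepsilon\}$$
be large for all finite $F$, all $k<\omega$, and all rational $\varepsilon>0$.

To start, list $B$ as $\{c_\xi:\xi<\kappa\}$. For $\xi<\kappa$, let $a_\xi$ and
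$b_\xi$ be constant, with values $c_\xi\circ f$ and $c_\xi$. By faithfulness,
$E(F,k,\varepsilon)=I$ whenever $F\subseteq\kappa$.

Since $\kappa^{|I|}\leq\theta$, we may list the disjoint union of $A^I$ and
$B^I$ using the ordinals $\xi$ with $\kappa\leq\xi<\theta$. Suppose we have reached
such a stage $\xi$, so that the requirement holds for all finite $F\subseteq\xi$.
By symmetry, assume that the family listed at $\xi$ lies in $A^I$, and let it be
$a_\xi$. For each triple $(F,k,\varepsilon)$ with $F\subseteq\xi$, the extension
property gives a function $s:E(F,k+1,\varepsilon)\to B$ such that
$$\rho\bigl(\tau_k(a_F(i),a_\xi(i)),\,\tau_k(b_F(i),s(i))\bigr)<\varepsilon
\quad\text{for all }i\in E(F,k+1,\varepsilon).$$
There are only $|\xi|<\theta$ triples. So, by \ref{2.3}$(ii)$, some
$b_\xi\in B^I$ agrees with each of these functions on a large set. That set is
contained in $E(F\cup\{\xi\},k,\varepsilon)$, which is therefore large. Each
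instance of the requirement involves only finitely many indices, so nothing is
lost at limit stages. This completes the construction.

The sets $E(F,0,\varepsilon)$ are nonempty. They shrink as $F$ grows and
$\varepsilon$ decreases, since coordinate projections do not increase
distances. Hence some ultrafilter $\D$ on $I$ contains them all. Consider
$$\Phi:=((a_\xi)_\D)_{\xi<\theta}:X_\D\to Q^\theta,\qquad
\Psi:=((b_\xi)_\D)_{\xi<\theta}:Y_\D\to Q^\theta.$$
By Tietze's theorem, as in \ref{2.1}, every map $X_\D\to Q$ is a coordinate of
$\Phi$. So $\Phi$ is an embedding, and likewise $\Psi$. By \ref{2.1} with $k=0$ and
the choice of $\D$, their images have the same projection to each finite
subproduct of $Q^\theta$. Being closed, the images are equal. Thus
$h:=\Psi^{-1}\circ\Phi$ is a homeomorphism from $X_\D$ onto $Y_\D$. In the
coordinates $\xi<\kappa$, the equation $\Phi=\Psi\circ h$ reads
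$c_\xi\circ f\circ p_X=c_\xi\circ p_Y\circ h$. The $c_\xi$ separate the points of
$Y$, so $f\circ p_X=p_Y\circ h$.
\done

\section{Finite Levels and Inverse Limits.}\label{3}

Here we prove the converse of \ref{2.2}, and deduce the $\alpha$-chains theorem
(Theorem 3.4 in \cite{Ban3}). We need two continuity properties of profiles.

\subsection{Lemma.}\label{3.1}
$(i)$ If $a,b\in C(X,Q^n)$ are uniformly within $\varepsilon$ of each other, then
$\rho(\tau_k(a),\tau_k(b))\leq\varepsilon$.

$(ii)$ Given $l\leq k$, a map $u:Q^n\to Q^m$, and $\varepsilon>0$, there is a
$\delta>0$ such that, for maps $a,b$ from any two compacta to $Q^n$,
$$\rho(\tau_k(a),\tau_k(b))<\delta\quad\text{implies}\quad
\rho(\tau_l(u\circ a),\tau_l(u\circ b))\leq\varepsilon.$$
In particular, $k$-faithful maps are $l$-faithful.

\pf
Both parts go by induction on $k$, and $(i)$ is immediate. In $(ii)$, the case
$k=0$ is the uniform continuity of $u$. If the $(k+1)$-profiles of $a$ and $b$
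are less than $\delta$ apart, the extension property matches each $(a,a')$ with
some $(b,b')$, and vice versa, so that their $k$-profiles are less than $\delta$
apart. If $l>0$, apply the inductive hypothesis to these pairs, with $l-1$ and
$u\times\mathrm{id}_Q$. If $l=0$, apply it with $0$ and the map
$(z,z')\mapsto u(z)$.
\done

\subsection{Proposition.}\label{3.2}
For $k<\omega$, a map $f:X\to Y$ has level $\geq k$ if and only if it is
$k$-faithful. Moreover, if $f$ has level $\geq k+1$, then $f\circ h=p_Y$ for some
ultrafilter $\D$ and some $h:Y_\D\to X$ of level $\geq k$.

\pf
One direction is \ref{2.2}. For the other, use induction on $k$. A $0$-faithful map
is onto, by Urysohn's lemma. Now let $f$ be $(k+1)$-faithful, and hence onto.

Let $I$ be the set of pairs $(F,m)$, with $F\subseteq C(X,Q)$ finite and $m$ a
positive integer. For each $i=(F,m)$ we find an assignment $a\mapsto a^i$ from $F$
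to $C(Y,Q)$ such that $(c\circ f)^i=c$ whenever $c\circ f\in F$, and
$$\rho(\tau_l(a_1,\dots,a_n),\tau_l(a_1^i,\dots,a_n^i))\leq1/m$$
for all $l\leq k$, $n\leq m$ and $a_1,\dots,a_n\in F$. To do this, list the
members of $F$ that factor through $f$ as the components of a tuple $\bar c\circ f$.
Since $Q^\omega$ is homeomorphic to $Q$, the others may be listed as
$\pi_1\circ e,\dots,\pi_s\circ e$, for a single map $e:X\to Q$ and maps
$\pi_j:Q\to Q$. By the extension property, there are maps $e':Y\to Q$ with
$\tau_k(\bar c,e')$ arbitrarily close to $\tau_k(\bar c\circ f,e)$. Put
$(\pi_j\circ e)^i:=\pi_j\circ e'$. Each of the finitely many inequalities compares
$u\circ(\bar c\circ f,e)$ with $u\circ(\bar c,e')$ for some fixed $u$, so by
\ref{3.1}$(ii)$ a suitable $e'$ satisfies them all.

Let $\D$ be an ultrafilter on $I$ containing every set
$\{(F',m'):F'\supseteq F,\ m'\geq m\}$. For $a\in C(X,Q)$, let
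$\hat a:Y_\D\to Q$ be induced by the family $(a^i)_{i\in I}$, filled in
arbitrarily where undefined. By \ref{2.1},
$$\tau_l(\hat a_1,\dots,\hat a_n)=\tau_l(a_1,\dots,a_n)\qquad(l\leq k).$$
Taking $l=0$, we see that the map $(\hat a)_a:Y_\D\to Q^{C(X,Q)}$ has the same
image as the embedding $(a)_a:X\to Q^{C(X,Q)}$. So there is a map $h:Y_\D\to X$
with $a\circ h=\hat a$ for all $a$. Taking $l=k$, we see that $h$ is $k$-faithful,
and hence of level $\geq k$. Also $c\circ f\circ h=c\circ p_Y$ for all
$c\in C(Y,Q)$, so $f\circ h=p_Y$. This map is co-elementary by \ref{2.1} and
\ref{2.4}, so $f$ has level $\geq k+1$.
\done

\subsection{Theorem.}\label{3.3}
Let $\alpha$ be an ordinal, and let $X$ be the limit of an inverse sequence
$X_0\leftarrow X_1\leftarrow\cdots$ of maps of level $\geq\alpha$ between compacta.
Then each projection $g_n:X\to X_n$ has level $\geq\alpha$.

\pf
By \ref{2.4} and \ref{3.2}, it suffices to show, for finite $k$, that if the
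bonding maps are $k$-faithful then so are the $g_n$. For $k=0$ this is
surjectivity, which follows from compactness. Suppose the bonding maps are
$(k+1)$-faithful. Then so are their composites $f_{nm}:X_m\to X_n$, and each $g_m$
is $k$-faithful by induction. By the Stone--Weierstrass theorem, applied to
finitely many coordinates at a time, the maps $b\circ g_m$ with $m\geq n$ and
$b\in C(X_m,Q)$ are uniformly dense in $C(X,Q)$. So, by \ref{3.1}$(i)$,
\begin{align*}
\tau_{k+1}(c\circ g_n)
&=\cl\{\tau_k(c\circ f_{nm}\circ g_m,b\circ g_m):m\geq n,\ b\in C(X_m,Q)\}\\
&=\cl\bigcup_{m\geq n}\tau_{k+1}(c\circ f_{nm})=\tau_{k+1}(c).\quad\dashv
\end{align*}

\section{Collapsing Levels.}\label{4}

The analogue of Robinson's test (Theorem 4.1 in \cite{Ban3}) now takes a few lines.

\subsection{Theorem.}\label{4.1}
Let {\bf K} and {\bf L} be classes of compacta closed under ultracopowers, and let
$k<\omega$. Let $\mathcal M$ consist of the maps of level $\geq k$ that go from a
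member of {\bf K} to a member of {\bf L}, or from a member of {\bf L} to a member
of {\bf K}. If every map in $\mathcal M$ has level $\geq k+1$, then every map in
$\mathcal M$ is co-elementary.

\pf
Let $f:X\to Y$ be in $\mathcal M$. By \ref{3.2}, $f\circ h=p_Y$ for some
$h:Y_\D\to X$ of level $\geq k$, and this $h$ is again in $\mathcal M$. So if all
maps in $\mathcal M$ have level $\geq m$, then all have level $\geq m+1$. Thus all
have level $\geq\omega$, and \ref{2.4} applies.
\done

A continuum $X$ is {\bf co-existentially closed} if every map from a continuum
onto $X$ has level $\geq1$. Our last result is Theorem 4.5 in \cite{Ban3}; the
indecomposability goes back to \cite{Ban2}. Bankston bounds the dimension by
pulling back along a monotone map from the Menger curve onto $Q$. We pull back
along polar coordinates instead, and use the following classical fact
\cite[Proposition 3.3.2]{Pea}: a compactum $X$ has covering dimension at most one if
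and only if the nowhere vanishing maps are uniformly dense in $C(X,\mathbb R^2)$.

\subsection{Theorem.}\label{4.2}
A co-existentially closed continuum $X$ is indecomposable and has covering
dimension one.

\pf
Any map $\pi$ from a continuum $W$ onto $X$ is $1$-faithful. Euclidean cubes are
retracts of $Q$, so the extension property gives the following. For any maps
$c:X\to\mathbb R^n$ and $b:W\to\mathbb R^m$, and any $\delta>0$, there is a map
$b':X\to\mathbb R^m$ with
$$\rho\bigl((c,b')[X],\,(c\circ\pi,b)[W]\bigr)<\delta.$$
Taking $W=X\times[0,1]$, with $b$ the second projection, we see that $X$ has more
than one point. As $X$ is connected, $\dim X\geq1$.

Given $c:X\to\mathbb R^2$ and $\varepsilon>0$, let
$W:=\{(x,z)\in X\times S^1:c(x)=|c(x)|z\}$. The fibers of the projection
$\pi:W\to X$ are points or circles, so $W$ is a continuum. The map
$b(x,z):=c(x)+\varepsilon z$ satisfies $|b|\geq\varepsilon$ and
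$|b-c\circ\pi|=\varepsilon$. With $\delta=\varepsilon/2$ we get a nowhere vanishing
$b'$ within $2\varepsilon$ of $c$. Hence $\dim X\leq1$.

Finally, suppose $X$ is the union of proper subcontinua $K$ and $L$. Pick
$x_0\notin K$ and $x_1\notin L$, and maps $u,v:X\to[0,1]$ with $u(x_0)=0$,
$u[K]=\{1\}$, $v(x_1)=1$ and $v[L]=\{0\}$. Let $W\subseteq X\times[-1,1]$ be the
union of the graphs of $u$ and $-u$. These meet over $x_0$, so $W$ is a continuum.
Take $c=(u,v)$, let $b$ be the second projection, and let $\delta=1/4$. Since
$|b|=u\circ\pi$, the resulting $b'$ has no zero on $K$. But the points
$(x_1,\pm1)\in W$ yield two points of $X$ at which $v>3/4$ and $b'$ has opposite
signs. Both lie in $K$, contradicting its connectedness.
\done

\end{document}
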